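\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\clC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the phase transition for voting on branching Brownian motion with generation-dependent diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

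\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Dunlap and Ryzhik about voting on a branching Brownian motion in which each generation moves $\gamma>1$ times as fast as the previous one. The expected vote converges to a steady state of a nonlocal PDE, this state vanishes for large $\gamma$ but not for small $\gamma$, and when it vanishes the undecided region expands at an exponential rate. The original lower bounds rest on a recursively built subsolution of the nonlinear equation. We replace it by an explicit subsolution of the linearized equation. For the phase transition, a hyperbolic tangent and Fatou's lemma suffice. Our argument also decides the critical case for nonlinearities of Fisher--KPP type.
\end{abstract}

\section{Introduction}

We consider the following model, introduced by Dunlap and Ryzhik~\cite{DR}. Fix $\gamma>1$ and $\zeta>0$, and place an ancestor of generation $0$ at $x\in\RR$. Particles of generation $k$ diffuse independently with generator $\frac12\gamma^{2k}\Delta$. Each one dies at rate $\zeta$, and with probability $p_n$ it leaves $n\ge1$ children of generation $k+1$ at the place of its death. At time $t$, every living particle votes the sign of its position. The dead particles then vote by the random threshold rule of~\cite{AHR}: a parent of $n$ children independently draws a threshold $k\in\{1,\dots,n\}$ with probability $\eta_{n,k}$, and its vote is $1$ when $k$ or more of the children vote $1$, and $-1$ when fewer do. If the children vote independently with mean $v\in[-1,1]$, then the mean vote of the parent is
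\[
F(v)=2\sum_{n\ge1}p_n\sum_{k=1}^n\eta_{n,k}\,\PP\bigl(\Bin(n,\tfrac{1+v}2)\ge k\bigr)-1 .
\]
This function is continuous and increasing, and $F(\pm1)=\pm1$.

\begin{example*}
If every parent has three children and follows their majority, then $F(v)=\frac12(3v-v^3)$. For $\gamma=1$, this is the voting model of Etheridge, Freeman and Penington~\cite{EFP}.
\end{example*}

Let $u(t,x)$ be the expected vote of the ancestor. Dilating space by $\gamma$ raises all generations by one and changes no signs. Conditioning on the first branching event therefore gives
\begin{equation}\label{eq:renewal}
u(t,x)=\EE\Bigl[\mathbf 1_{\tau>t}\sgn(x+B_t)+\mathbf 1_{\tau\le t}\,F\bigl(u(t-\tau,\gamma^{-1}(x+B_\tau))\bigr)\Bigr],
\end{equation}
where $B$ is a standard Brownian motion and $\tau$ is an independent exponential time of rate $\zeta$. This is the integral form of the nonlocal Cauchy problem
\[
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+\zeta\bigl[F(u(t,\gamma^{-1}x))-u(t,x)\bigr],\qquad u(0,x)=\sgn(x).
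\]

We assume throughout that $F$ is odd, and that $F'(0)$ exists wherever it is mentioned. We also take $F$ to be Lipschitz. This is weaker than the $\clC^2$ regularity used in~\cite[\S3]{DR}, and Remark~\ref{rem:nonlip} removes even this assumption. By Gronwall's inequality, \eqref{eq:renewal} has only one solution with values in $[-1,1]$. Since $-u(t,-x)$ is such a solution, $u$ is odd in $x$. We set
\[
\Xi_F\coloneqq\inf\{v\in(0,1] : F(v)\le v\},\qquad
\Upsilon_F\coloneqq\sup_{v\in(0,1]}\frac{F(v)}v .
\]

The three theorems below are Theorems~1.3, 1.4 and~1.9 of~\cite{DR}, with one endpoint added. The first identifies the long-time limit.

\begin{thm}\label{thm:convergence}
As $t\to\infty$, $u(t,\cdot)$ converges pointwise to a function $U_\infty$. On $[0,\infty)$, this is the largest solution $U\colon[0,\infty)\to[-1,1]$ of
\begin{equation}\label{eq:elliptic}
\tfrac12\Delta U(x)+\zeta\bigl[F(U(\gamma^{-1}x))-U(x)\bigr]=0\quad\text{for }x>0,\qquad U(0)=0.
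\end{equation}
\end{thm}

The main theorem says when the limiting vote remembers the starting point.

\begin{thm}\label{thm:dichotomy}
The limit $U_\infty$ has the following properties.
\begin{enumerate}
\item If $\gamma\ge\Upsilon_F$, then $U_\infty\equiv0$.
\item If $\gamma<F'(0)$, then $\liminf\limits_{x\to+\infty}U_\infty(x)\ge\Xi_F$.
\end{enumerate}
\end{thm}

\begin{rem}
In~\cite{DR}, the first part is proved for $\gamma>\Upsilon_F$. Under the Fisher--KPP condition $\Upsilon_F=F'(0)$, that leaves the value $\gamma=F'(0)$ undecided~\cite[Remark~1.6]{DR}. Theorem~\ref{thm:dichotomy} shows that, under this condition, $U_\infty\equiv0$ exactly when $\gamma\ge F'(0)$. In the example above, $U_\infty\equiv0$ for $\gamma\ge3/2$, while $U_\infty(+\infty)=1$ for $\gamma<3/2$.
\end{rem}

The last theorem bounds the growth of the region in which $u$ is small. For $f>1$, put
\begin{equation}\label{eq:Sigma}
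\Sigma(f,\gamma)\coloneqq\sup_{\omega\in(0,1]}\frac{1-f\gamma^{-\omega}}{\omega}.
\end{equation}

\begin{thm}\label{thm:speed}
Suppose that $F'(0)>1$, and write $\underline c_*=\zeta\Sigma(\Upsilon_F,\gamma)$ and $\overline c_*=\zeta\Sigma(F'(0),\gamma)$.
\begin{enumerate}
\item If $\underline c_*>0$, then some $\overline v\in\clC([0,\infty))$ with $\overline v(0)=0$ satisfies
\[
u(t,x)\le\overline v(x\e^{-\underline c_*t})\qquad\text{for all }t\ge1,\ x\ge0.
\]
\item If $\nu\ge0$ and $\nu>\overline c_*$, then some $\underline v\in\clC([0,\infty))$ with $\underline v(+\infty)=\Xi_F$ satisfies
\[
u(t,x)\ge\underline v(x\e^{-\nu t})\qquad\text{for all }t,x\ge0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The only earlier proofs that we know are those of~\cite{DR}. Most of the work there goes into the second parts of Theorems~\ref{thm:dichotomy} and~\ref{thm:speed}, which are deduced from a subsolution that rises all the way from $0$ to $\Xi_F$. Its construction takes eight lemmas~\cite[\S\S3.4--3.5]{DR}. One replaces $F$ by a minorant $H$ that is linear near $0$ and convex near $\Xi_F$, glues together power functions with decreasing exponents, and extends the result by a recursion $w(x)=H(w(bx))$. A Harnack-type estimate for $w'$ and a bound on $w''$ are then needed to control the Laplacian.

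Our observation is that the height of the subsolution does not matter. The renewal equation \eqref{eq:renewal} forces the lower limit $\ell$ of the solution at spatial infinity to satisfy $F(\ell)\le\ell$. Hence $\ell>0$ already implies $\ell\ge\Xi_F$. We may therefore use a subsolution so small that it sees only $F'(0)$, and such a subsolution can be written down. Working with \eqref{eq:renewal} also removes the cut-off problem and the Krylov--Safonov and Schauder estimates used in~\cite{DR}.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Monotonicity in time and comparison with $x^\omega$ from above both come from~\cite{DR}. Proving a small lower bound first and improving it afterwards is a classical strategy for reaction--diffusion equations~\cite{AW}. It is used for exponentially fast spreading in~\cite{CR} and~\cite[\S5]{Hu}. The profile in Lemma~\ref{lem:profile} is a power with a slowly varying exponent, in the spirit of the geometric optics approach to fronts~\cite{ES}. It can be seen as a closed-form substitute for the glued powers of~\cite[Lemma~3.15]{DR}. Finally, linear equations with a rescaled argument are studied in an expectation form like \eqref{eq:fixed} below in~\cite{BDM}. No result of these papers is used in our proofs.
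\end{rem}

\subsection*{Plan of the paper}
Sections~\ref{sec:compar} and~\ref{sec:monot} contain a comparison principle and the proof of Theorem~\ref{thm:convergence}. We prove Theorem~\ref{thm:dichotomy} in Section~\ref{sec:transition}, and Theorem~\ref{thm:speed} in Section~\ref{sec:speed}.

\section{The nonlocal Cauchy problem}\label{sec:cauchy}

In this section we prove Theorems~\ref{thm:convergence} and~\ref{thm:dichotomy}. We first rewrite \eqref{eq:renewal} on the half-line. Let $G_t$ be the density of $B_t$. For a function $g$ on $(0,\infty)$, define
\begin{equation}\label{eq:S}
S_tg(x)=\e^{-\zeta t}\int_0^\infty\bigl[G_t(x-y)-G_t(x+y)\bigr]g(y)\,\dif y,
\qquad Ng(x)=\zeta F(g(\gamma^{-1}x)).
\end{equation}
Thus $S_t$ is the Dirichlet semigroup of $\frac12\Delta-\zeta$. Its kernel is nonnegative, and $S_t1\le1$. Since $u$ and $F$ are odd, \eqref{eq:renewal} is the case $h=0$ of the identity
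\begin{equation}\label{eq:duhamel}
u(h+t)=S_tu(h)+\int_0^tS_{t-s}Nu(h+s)\,\dif s\qquad\text{on }(0,\infty),
\end{equation}
where $u(t)=u(t,\cdot)$ and $u(0)=1$. The semigroup property extends it to all $h\ge0$.

\subsection{The comparison principle}\label{sec:compar}

We call $v\in\clC([0,\infty)^2;[-1,1])$ a \emph{subsolution} if $v(t,0)=0$ for all $t$ and if, for $x>0$, the derivatives $\partial_tv$ and $\Delta v$ are bounded and continuous and satisfy
\begin{equation}\label{eq:subsol}
\partial_tv(t,x)\le\tfrac12\Delta v(t,x)+\zeta\bigl[F(v(t,\gamma^{-1}x))-v(t,x)\bigr].
\end{equation}

\begin{prop}\label{prop:compar}
If a measurable function $v\colon[0,\infty)\times(0,\infty)\to[-1,1]$ satisfies
\begin{equation}\label{eq:mild}
v(t)\le S_t1+\int_0^tS_{t-s}Nv(s)\,\dif s\qquad\text{for all }t\ge0,
\end{equation}
then $v\le u$. In particular, every subsolution lies below $u$.
\end{prop}

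\begin{proof}
Let $M(t)$ be the supremum of $(v-u)_+$ over $[0,t]\times(0,\infty)$. As $F$ is increasing, we have $Nv(s)-Nu(s)\le\zeta\Lip(F)M(s)$. Subtracting \eqref{eq:duhamel} with $h=0$ from \eqref{eq:mild} gives $M(t)\le\zeta\Lip(F)\int_0^tM(s)\,\dif s$, so $M\equiv0$ by Gronwall's inequality. A subsolution satisfies \eqref{eq:mild} by Duhamel's formula, because $v(0)\le1$ and $(\partial_t-\frac12\Delta+\zeta)v\le Nv$.
\end{proof}

\begin{rem}\label{rem:nonlip}
The Lipschitz assumption is used only here and for the uniqueness of $u$. Both statements hold as soon as the branching process does not explode. Indeed, coupling the children's votes gives $|F(a)-F(b)|\le2\psi(|a-b|/2)$, where $\psi(q)=1-\sum_np_n(1-q)^n$. By induction on $k$, we get $v(t)-u(t)\le2q_k(t)$, where $q_0=1$ and $q_{k+1}(t)=\int_0^t\zeta\e^{-\zeta s}\psi(q_k(t-s))\,\dif s$. Now $q_k(t)$ is the probability that generation $k$ appears by time $t$, so it tends to $0$ as $k\to\infty$. The same bound applies to the absolute difference of two solutions of \eqref{eq:renewal}.
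\end{rem}

\subsection{Monotonicity and convergence}\label{sec:monot}

We recall that $B_\tau$ has density $K(x)=\frac\mu2\e^{-\mu|x|}$, where $\mu=\sqrt{2\zeta}$, and that $K-\mu^{-2}K''=\delta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
The zero function satisfies \eqref{eq:mild}. So does $u(h+\cdot)$ for each $h\ge0$, by \eqref{eq:duhamel} and the bound $u(h)\le1$. Proposition~\ref{prop:compar} gives
\[
0\le u(t+h,x)\le u(t,x)\qquad\text{for all }t,h\ge0\text{ and }x>0.
\]
Hence the limit $U_\infty$ exists, is odd, and is nonnegative on $[0,\infty)$. Dominated convergence in \eqref{eq:renewal} yields
\begin{equation}\label{eq:fixed}
U_\infty(x)=\EE\,F\bigl(U_\infty(\gamma^{-1}(x+B_\tau))\bigr)=(K*\varphi)(x),
\qquad\varphi\coloneqq F(U_\infty(\gamma^{-1}\cdot)).
\end{equation}
Since $\varphi$ is bounded and $K'\in L^1$, the function $U_\infty$ is Lipschitz. Then $\varphi$ is continuous, so the identity $U_\infty''=2\zeta(U_\infty-\varphi)$ holds classically. This is \eqref{eq:elliptic}. Any solution $U$ of \eqref{eq:elliptic} with values in $[-1,1]$ has a bounded second derivative, so it is a time-independent subsolution. Thus $U\le u(t)$ for every $t$, and $U\le U_\infty$.
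\end{proof}

\subsection{The phase transition}\label{sec:transition}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(1)}]
Let $m=\sup_{x>0}U_\infty(x)/x$, which is finite because $U_\infty$ is Lipschitz. Suppose that $m>0$. Since $\gamma\ge\Upsilon_F$, we have
\[
\varphi(y)\le\min\{1,\Upsilon_F\gamma^{-1}my\}\le\min\{1,my\}\eqqcolon g(y)\qquad\text{for }y>0.
\]
Extend $g$ to an odd function. As $K(x-y)\ge K(x+y)$ for $x,y>0$, \eqref{eq:fixed} implies that $U_\infty\le K*g$ on $(0,\infty)$. But $(K*g)(0)=0$ and
\[
(K*g)'(x)=m\int_{x-1/m}^{x+1/m}K(y)\,\dif y\le m(1-\e^{-\mu/m}).
\]
Therefore $m\le m(1-\e^{-\mu/m})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\textup{(2)}]
Choose $f\in(\gamma,F'(0))$, and then $\eps\in(0,1)$ such that $F(z)\ge fz$ for $z\in[0,\eps]$. Let
\[
v(x)=\eps\tanh(kx),\qquad k=\sqrt{\zeta(f/\gamma-1)}.
\]
On $[0,\infty)$ we have $-2k^2v\le v''\le0$, and concavity gives $v(\gamma^{-1}x)\ge\gamma^{-1}v(x)$. Hence
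\[
\tfrac12v''(x)+\zeta\bigl[F(v(\gamma^{-1}x))-v(x)\bigr]\ge\bigl[-k^2+\zeta(f/\gamma-1)\bigr]v(x)=0 .
\]
Proposition~\ref{prop:compar} shows that $U_\infty\ge v$, so $\ell\coloneqq\liminf_{x\to+\infty}U_\infty(x)\ge\eps>0$. Fatou's lemma in \eqref{eq:fixed} gives $\ell\ge F(\ell)$. By the definition of $\Xi_F$, it follows that $\ell\ge\Xi_F$.
\end{proof}

\section{The spreading rates}\label{sec:speed}

In this section we prove Theorem~\ref{thm:speed}, so we assume that $F'(0)>1$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:speed}\textup{(1)}]
Since $\Upsilon_F>1$, the quotient in \eqref{eq:Sigma} with $f=\Upsilon_F$ tends to $-\infty$ as $\omega\searrow0$. Its supremum is thus attained, and we fix $\omega\in(0,1]$ with $\zeta(1-\Upsilon_F\gamma^{-\omega})=\omega\underline c_*$.

As a function of $y>0$, the bracket in \eqref{eq:S} has integral $\PP(|B_t|<x)\le\min\{1,xt^{-1/2}\}$ and first moment $x$. Using H\"older's inequality for the second bound, we obtain
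\begin{equation}\label{eq:Sbounds}
S_t1(x)\le\e^{-\zeta t}t^{-1/2}x,\qquad S_t[y^\omega](x)\le\e^{-\zeta t}x^\omega.
\end{equation}
We insert the first bound and $Nu\le\zeta$ into \eqref{eq:duhamel} with $h=0$. This gives $u(t,x)\le Cx$ for $t\ge1$, with $C=1+\sqrt{\pi\zeta}$. As also $u\le1$, we have
\[
m(t)\coloneqq\sup_{x>0}x^{-\omega}u(1+t,x)\le C\qquad\text{for all }t\ge0.
\]
Now $Nu(1+s)(y)\le\zeta\Upsilon_F\gamma^{-\omega}m(s)y^\omega$. So \eqref{eq:duhamel} with $h=1$ and the second bound in \eqref{eq:Sbounds} give
\[
\e^{\zeta t}m(t)\le C+\zeta\Upsilon_F\gamma^{-\omega}\int_0^t\e^{\zeta s}m(s)\,\dif s.
\]
By Gronwall's inequality, $m(t)\le C\e^{-\omega\underline c_*t}$. This is the claim, with $\overline v(y)=C(\e^{\underline c_*}y)^\omega$.
\end{proof}

\subsection{The subsolution}

We follow the two steps of the proof of Theorem~\ref{thm:dichotomy}(2), now in the variable $y=x\e^{-\nu t}$. Apart from the Laplacian, the relevant linear operator is $w\mapsto\nu yw'+\zeta[fw(\gamma^{-1}\cdot)-w]$. It multiplies the power $y^\omega$ by
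\[
\lambda_f(\omega)\coloneqq\nu\omega+\zeta(f\gamma^{-\omega}-1).
\]
The hypothesis $\nu>\overline c_*$ says that $\lambda_{F'(0)}>0$ on $(0,1]$. We therefore use a profile whose local exponent drifts slowly from $1$ at the origin to $0$ at infinity.

\begin{lem}\label{lem:profile}
For $a>0$ and $y>0$, let
\[
\theta(y)=(1+y^2)^{-a},\qquad w(y)=\exp\Bigl\{-\int_y^\infty\theta(z)\,\frac{\dif z}z\Bigr\}.
\]
Then $w$ increases from $w(0)\coloneqq w(0+)=0$ to $w(+\infty)=1$. Moreover, with $\omega=\theta(\gamma^{-1}y)\in(0,1)$, we have
\begin{equation}\label{eq:profile}
\frac{w(\gamma^{-1}y)}{w(y)}\ge\gamma^{-\omega},\qquad
\omega-2a\log\gamma\le\frac{yw'(y)}{w(y)}\le1,\qquad
-3a\le\frac{w''(y)}{w(y)}\le0.
\end{equation}
\end{lem}

\begin{proof}
The integral converges at infinity and diverges at $0$, which gives the limits of $w$. We have the elementary bounds
\[
0\le1-\theta(y)\le ay^2,\qquad
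0\le-y\theta'(y)=\frac{2ay^2\theta(y)}{1+y^2}\le2a\min\{1,y^2\}.
\]
The first claim in \eqref{eq:profile} holds because $\theta\le\omega$ on $[\gamma^{-1}y,y]$. The second holds because $yw'=\theta w$ and $\omega-\theta(y)\le\int_{y/\gamma}^y2a\,\dif z/z$. For the third, we differentiate $yw'=\theta w$ to get
\[
y^2w''/w=y\theta'-\theta(1-\theta)\in[-3ay^2,0].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}\textup{(2)}]
\emph{Step 1: a small lower bound.}
The function $\lambda_{F'(0)}$ is positive on $(0,1]$, and also at $0$ since $F'(0)>1$. By compactness, there are $f\in(1,F'(0))$ and $\kappa>0$ such that $\lambda_f\ge\kappa$ on $[0,1]$. Choose $\eps\in(0,1)$ such that $F(z)\ge fz$ for $z\in[0,\eps]$. Take $w$ from Lemma~\ref{lem:profile} with $a=\kappa/(\frac32+2\nu\log\gamma)$, and set
\[
v(t,x)=\eps w(y),\qquad y=x\e^{-\nu t}.
\]
By \eqref{eq:profile} and the assumption $\nu\ge0$, the derivatives $\partial_tv$ and $\Delta v$ are bounded, and
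\begin{align*}
\tfrac12\Delta v+\zeta\bigl[F(v(t,\gamma^{-1}x))-v\bigr]-\partial_tv
&\ge\eps\Bigl(\tfrac12\e^{-2\nu t}w''(y)+\zeta\bigl[fw(\gamma^{-1}y)-w(y)\bigr]+\nu yw'(y)\Bigr)\\
&\ge\eps w(y)\bigl(\lambda_f(\omega)-\tfrac32a-2a\nu\log\gamma\bigr)\ge0,
\end{align*}
where $\omega=\theta(\gamma^{-1}y)$. Thus $v$ satisfies \eqref{eq:subsol}, and Proposition~\ref{prop:compar} gives $u(t,x)\ge\eps w(x\e^{-\nu t})$.

\emph{Step 2: raising it to $\Xi_F$.}
For $r>0$, define
\[
V(r)=\inf\{u(t,x) : t\ge0,\ x\ge r\e^{\nu t}\}.
\]
This function is nondecreasing, and $\ell\coloneqq V(+\infty)\ge\eps$ by Step~1. Let $t\ge0$ and $x\ge(\gamma+1)r\e^{\nu t}$. On the event $A_r=\{\max_{s\le\tau}|B_s|\le r\}$, we have
\[
\gamma^{-1}(x+B_s)\ge r\e^{\nu t}\ge r\e^{\nu(t-s)}\qquad\text{for all }s\le\tau.
\]
So the random variable averaged in \eqref{eq:renewal} is at least $F(V(r))$ on $A_r$, whether or not $\tau\le t$. It is at least $-1$ off $A_r$. Taking the infimum over such $t$ and $x$, we find that
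\[
V((\gamma+1)r)\ge F(V(r))-2\PP(A_r^{\mathrm c}).
\]
Letting $r\to\infty$ gives $\ell\ge F(\ell)$, and hence $\ell\ge\Xi_F$. Finally, set $V=0$ on $(-\infty,0]$ and let
\[
\underline v(r)=\min\Bigl\{\Xi_F,\int_{r-1}^rV(z)\,\dif z\Bigr\}.
\]
This function is continuous and tends to $\Xi_F$ at infinity, and $\underline v(x\e^{-\nu t})\le V(x\e^{-\nu t})\le u(t,x)$ for all $t,x\ge0$.
\end{proof}

\end{document}
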